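# Lee's spectral theorem beyond nonnegative Yamabe invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that a Poincaré–Einstein manifold has no $L^2$ eigenvalues if its conformal infinity has nonnegative Yamabe invariant. We prove this conclusion for all fillings of all conformal classes near any nonnegative class that contains no Ricci-flat metric. This covers open sets of negative classes. For positive classes we strengthen Lee's inequality to sharp isoperimetric and Faber–Krahn inequalities. We also show that the Ricci-flat exception cannot be dropped, and that the conformal infinity does not determine whether eigenvalues exist.

## 1. Introduction

Throughout, $n\ge3$, $\Sigma$ is a closed connected $n$-manifold, and $\Delta=\operatorname{div}\nabla$. Let $h$ be a smooth metric on $\Sigma$. A *filling* of $[h]$ is a metric $g$ with $\operatorname{Ric}=-ng$ on the interior $M$ of any compact connected manifold $\overline M$ with boundary $\Sigma$, such that $g$ is conformally compact of order $C^{3,\alpha}$ with conformal infinity $[h]$.

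Write $Y[h]$ for the Yamabe invariant and $\lambda_0(g)$ for the bottom of the spectrum of $-\Delta$. By Mazzeo [Ma], the essential spectrum is $[n^2/4,\infty)$, with no embedded eigenvalues. So $\lambda_0(g)=n^2/4$ means that there are no $L^2$ eigenvalues.

### Previous results

**Theorem (Lee [L]).** *If $Y[h]\ge0$, every filling of $[h]$ has $\lambda_0=n^2/4$.*

Wang [W] gave another proof. The strongest refinements I know are the following.

* Guillarmou and Qing [GQ] proved that $Y>0$ if and only if the largest real scattering pole is less than $n/2-1$. They also showed that $Y\ge0$ excludes a resonance at $n^2/4$.
* Hijazi, Montiel and Raulot [HMR] proved that $Y\ge0$ if and only if $|\partial\Omega|\ge n|\Omega|$ for all bounded domains $\Omega$. They deduced the $p$-Laplacian version of Lee's theorem. Pérez-Ayala [P] treated polyharmonic operators.
* Jin [J] found the large-$R$ asymptotics of the Dirichlet eigenvalue of $B(o,R)$. When $Y\ge0$ it is $n^2/4+\pi^2/R^2+O(R^{-3})$.
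* For $Y>0$, Li, Qing and Shi [LQS], following Dutta and Javaheri [DJ], proved that geodesic balls have at least $(Y[h]/Y(S^n))^{n/2}$ times the hyperbolic volume. Wu [Wu] proved a corresponding sharp bound for the Escobar–Yamabe constant of $\overline M$.

Individual fillings with $Y<0$ and $\lambda_0=n^2/4$ are known [L, J]. To my knowledge, however, every general criterion in terms of the conformal infinity has required $Y\ge0$. Lee asked for a necessary and sufficient condition on $[h]$ for $\lambda_0=n^2/4$, and for a formula for $\lambda_0$ in terms of $[h]$.

### New results

The first theorem weakens Lee's hypothesis.

**Theorem A.** *Suppose $Y[h_0]\ge0$ and $[h_0]$ contains no Ricci-flat metric. Then $h_0$ has a $C^2$ neighbourhood $\mathcal U$ such that, for every smooth $h\in\mathcal U$, every filling of $[h]$ has $\lambda_0=n^2/4$.*

The neighbourhood depends only on $h_0$. Nothing is assumed about the topology, curvature or injectivity radius of the fillings, and $[h_0]$ need not have a filling.

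If $Y[h_0]=0$, then $\mathcal U$ contains an open set of metrics with $Y<0$. Indeed, take $h_0$ scalar-flat. The total scalar curvature of $h_0+s\operatorname{Ric}$ then has derivative $-\int|\operatorname{Ric}|^2<0$ at $s=0$. For example, the theorem covers all fillings of the Berger spheres for an interval of parameters beyond the scalar-flat one. For Pedersen's explicit fillings, Lee reported numerical evidence of this.

The second theorem strengthens Lee's conclusion. Let $B_a\subset\mathbb H^{n+1}$ be a ball of radius $a$, and let $\lambda_1$ denote the first Dirichlet eigenvalue.

**Theorem B.** *Let $(M,g)$ fill $[h]$, with $Y[h]>0$, and put $\theta=(Y[h]/Y(S^n))^{n/2}$. If $\Omega\subset M$ is a smooth bounded domain and $|\Omega|=\theta|B_a|$, then*
$$|\partial\Omega|\ge\theta|\partial B_a|,\qquad \lambda_1(\Omega)\ge\lambda_1(B_a)\ge\frac{n^2}4+\frac{\pi^2}{a^2}.$$
*Moreover, for $2<p\le\frac{2(n+1)}{n-1}$ and $f\in C_c^\infty(M)$,*
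$$\int_M\Big(|\nabla f|^2-\frac{n^2}4f^2\Big)\ge\theta^{1-2/p}S_{n,p}\|f\|_p^2,$$
*where $S_{n,p}$ is the best constant on $\mathbb H^{n+1}$, which is positive [MS].*

The comparisons with $B_a$ are equalities for balls in $\mathbb H^{n+1}$. The isoperimetric inequality implies both the volume bound of [LQS] and, for $Y>0$, the linear inequality of [HMR].

The third theorem limits further extensions.

**Theorem C.**

1. *For each $n\ge4$ there are classes with $Y[h_j]\to0^-$ that have fillings with $\lambda_0<n^2/4$.*
2. *For each $n\ge5$ there are metrics $h_j$ on $T^n$, converging smoothly to a flat metric, such that each $[h_j]$ has one filling with $\lambda_0<n^2/4$ and another with $\lambda_0=n^2/4$.*

Thus for $n\ge4$ no hypothesis of the form $Y\ge-\varepsilon(n)$ suffices. For $n\ge5$ the Ricci-flat exception in Theorem A cannot be dropped, and neither the condition nor the formula that Lee asked for exists.

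The neighbourhood in Theorem A comes from a compactness argument and is not explicit. I do not settle Theorem C in the omitted dimensions.

The idea of Theorem A is as follows. Lee's gradient estimate discards a nonnegative superharmonic remainder $W$. We show that if $W$ is almost zero at one point of definite depth, then the interior Ricci bound forces the boundary to have nonnegative Ricci curvature. A scalar-flat metric with this property is Ricci-flat. In all other cases $W$ has a uniform positive lower bound, which compensates for some negative scalar curvature.

## 2. Estimates valid on every filling

Let $(M,g)$ fill $[h]$. Let $\rho$ be a smooth defining function inducing $h$, and put $s_h=R_h/(n(n-1))$. We use the following facts from [L, Propositions 4.1, 4.2, 5.3].

* There is a unique solution of $\Delta u=(n+1)u$ with $u-\rho^{-1}$ bounded, and it is positive.
* The function $u^2-|\nabla u|^2$ extends continuously to $\overline M$, with boundary value $s_h$.
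* Every solution of $\Delta v=(n+1)v$ satisfies $\Delta(v^2-|\nabla v|^2)=-2|\nabla^2v-vg|^2$.

For positive $f\in C^\infty(\Sigma)$, extend $f$ positively to $\overline M$ and apply these facts to $\rho/f$. This gives a solution $u_f$ with $u_f-f/\rho$ bounded. By uniqueness, $f\mapsto u_f$ extends to a linear, positivity-preserving map on $C^\infty(\Sigma)$.

Polarizing the formula for the scalar curvature of $f^{-2}h$ shows that
$$P(f,k)=u_fu_k-\langle\nabla u_f,\nabla u_k\rangle$$
has boundary value
$$p(f,k)=s_hfk+\tfrac1n(f\Delta_hk+k\Delta_hf)-\langle df,dk\rangle_h .$$

Let $H[f]\in C(\overline M)$ be the harmonic extension of $f$. It exists by exhaustion, with barriers $f\pm C\rho$ near $\Sigma$, because $\Delta f=O(\rho)$ and $\Delta\rho=-(n-1)\rho+o(\rho)$. Define
$$G(f,k)=P(f,k)-H[p(f,k)].$$
The function $G(f,f)$ is superharmonic and vanishes on $\Sigma$. Hence **$G$ is a positive semidefinite bilinear form at each point of $M$.**

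Set
$$r=1/u,\quad P=P(1,1),\quad W=G(1,1),\quad F[f]=u_f/u,$$
$$X=-\nabla\log u,\qquad L=u^{-2}\operatorname{div}(u^2\nabla\,\cdot\,).$$
At each point, $F$ and $H$ are probability measures on $\Sigma$. Since $Lv=u^{-1}(\Delta-n-1)(uv)$, we have
$$LF[f]=0,\quad Lr=-(n+1)r,\quad \nabla r=rX,\quad |X|^2=1-r^2P. \tag{1}$$

**Lemma 1.** *Suppose $|s_h|\le\varepsilon^2\le1$. Then $|P-W|\le\varepsilon^2$. Writing $q_f=|df|_h^2-\frac2nf\Delta_hf$, we also have*
$$|\nabla H[f]|\le A\|f\|_\infty, \tag{2}$$
$$|\nabla F[f]|^2\le r^2\Big(H[q_f]+\tfrac2nF[f]H[\Delta_hf]+4\varepsilon^2\|f\|_\infty^2\Big)\le C_fr^2, \tag{3}$$
$$\big|XF[f]-\tfrac{r^2}nH[\Delta_hf]\big|\le C_f(1+r^2)(\sqrt W+W+\varepsilon^2), \tag{4}$$
$$\big|XH[f]-n(H[f]-F[f])\big|\le C_f\,r\sqrt W, \tag{5}$$
$$0\le F[f^2]-F[f]^2\le C_fr^2. \tag{6}$$
*Here $A=A(n)$, and $C_f$ depends only on $n$ and a bound for $\|f\|_{C^2(h)}$.*

*Proof.* We have $P-W=H[s_h]$, which gives the first claim. Estimate (2) is the Cheng–Yau gradient estimate [CY].

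For (3), fix $x$ and put $c=F[f](x)$. Then $P(f-c,f-c)=-u^2|\nabla F[f]|^2$ at $x$. Now use $G(f-c,f-c)\ge0$.

For (4), note that $P(1,f)=F[f]P+u^2XF[f]$. Therefore
$$XF[f]=r^2\big(\tfrac1nH[\Delta_hf]+H[s_hf]+G(1,f)-F[f]P\big).$$
By Cauchy–Schwarz, $G(1,f)^2\le W\,G(f,f)\le C_fW(u^2+1)$. This gives (4).

For (5), assume $\|f\|_\infty\le1$. Write $H=H[f]$, $b=\nabla^2u-ug$, $\mathcal D=\Delta-n-1$, and
$$Z=uH+\tfrac1n\langle\nabla u,\nabla H\rangle-u_f=u\big(H-F[f]-\tfrac1nXH\big).$$
The Bochner formula and $\operatorname{Ric}=-ng$ give
$$\Delta\langle\nabla u,\nabla H\rangle=2\langle b,\nabla^2H\rangle+(1-n)\langle\nabla u,\nabla H\rangle,\qquad \Delta|\nabla H|^2=2|\nabla^2H|^2-2n|\nabla H|^2 .$$
With $S=3A^2-|\nabla H|^2\ge0$, it follows that
$$\mathcal DZ=\tfrac2n\langle b,\nabla^2H\rangle,\qquad \mathcal DW\le-2|b|^2,\qquad \mathcal DS\le-2|\nabla^2H|^2 .$$
Thus $\mathcal D(aW+a^{-1}S\pm Z)\le0$ for every $a>0$.

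The local Cheng–Yau estimate and the continuity of $H$ on $\overline M$ show that $|\nabla H|\to0$ at infinity. Hence $Z/u\to0$. The minimum principle for $L$ gives $|Z|\le aW+3A^2/a$. Optimizing in $a$ at each point proves (5).

For (6), the variance $v=F[f^2]-F[f]^2$ lies in $[0,\|f\|_\infty^2]$ and vanishes at infinity. By (3), $Lv=-2|\nabla F[f]|^2\ge-2C_fr^2$. By (1), $Lr^2=-2nr^2-2r^4P\le-r^2$ on $\{r\le1\}$. Comparing $v$ with a large multiple of $r^2$ on this set proves (6). ∎

## 3. Proof of Theorem A

If $Y[h_0]>0$, nearby classes are also positive and Lee's theorem applies. Otherwise, after a fixed conformal change, we may assume
$$R_{h_0}=0,\qquad \operatorname{Ric}_{h_0}\not\equiv0 .$$

Consider any sequence $h_j\to h_0$ in $C^2$, with arbitrary fillings $(M_j,g_j)$. Lemma 1 holds on $M_j$ with $0<\varepsilon_j\to0$ and with constants independent of $j$. We often omit the index $j$, and we write $\Delta_0=\Delta_{h_0}$.

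### 3.1 The model

On $\Sigma\times(0,\infty)$ take $g_0=r^{-2}(dr^2+h_0)$ and $u=1/r$. For $\nu>0$ put
$$T_\nu f(\cdot,r)=\frac1{\Gamma(\nu)}\int_0^\infty e^{-s}s^{\nu-1}\,e^{(r^2/4s)\Delta_0}f\,ds,$$
and define $H_0[f]=T_{n/2}f$ and $F_0[f]=T_{n/2+1}f$.

If $-\Delta_0f=\lambda f$, then $T_\nu f=\psi_\nu(\sqrt\lambda\,r)f$, where
$$\psi_\nu(x)=\frac{x^\nu K_\nu(x)}{2^{\nu-1}\Gamma(\nu)}>0,\qquad\psi_\nu(0)=1 .$$
The Bessel recurrences give $L_0F_0[f]=0$, where $L_0$ is the operator $L$ of the model, and
$$r\partial_rF_0[f]=\tfrac{r^2}nH_0[\Delta_0f],\qquad r\partial_rH_0[f]=n(H_0[f]-F_0[f]). \tag{7}$$
Since $n\ge3$, dominated convergence gives, in every $C^k(\Sigma)$ as $r\to0$,
$$H_0[f]=f+\frac{r^2\Delta_0f}{2(n-2)}+o(r^2),\qquad F_0[f]=f+\frac{r^2\Delta_0f}{2n}+o(r^2). \tag{8}$$

### 3.2 Points where $W$ is small

Call a sequence $x_j\in M_j$ *null* if $r(x_j)\to r_*\in(0,\infty)$ and, for every $R\ge1$, the mean of $W$ over $B(x_j,R)$ tends to zero. We make two observations.

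First, if $r(x_j)\to r_*\in(0,\infty)$ and $W(x_j)\to0$, then $x_j$ is null. Indeed, $W$ is nonnegative and superharmonic, so $W(x)\ge\int p_1(x,z)W(z)\,dz$, where $p_1$ is the heat kernel at time $1$. The Ricci lower bound gives $p_1(x,z)\ge c(n,R)/|B(x,R)|$ on $B(x,R)$ [LY, SC].

Second, $|\nabla\log(u+\varepsilon_j)|\le1$, because $P\ge-\varepsilon_j^2$. So on balls of fixed radius about a null sequence, $r$ is bounded above and below for large $j$. On these balls $|X|\le2$, and $\operatorname{div}X=|X|^2-n-1$ is bounded. By Bishop–Gromov, any sequence at bounded distance from a null sequence has a null subsequence.

Say that a null sequence *converges to* $(y,r_*)$ if, for all $f\in C^\infty(\Sigma)$,
$$H_j[f](x_j)\to H_0[f](y,r_*),\qquad F_j[f](x_j)\to F_0[f](y,r_*).$$
The point $y$ is unique, since eigenfunctions separate points.

**Lemma 2.** *Every null sequence has a subsequence converging to some $(y,r_*)$. Along this subsequence, every $(y,r)$ with $r>0$ is also the limit of a null sequence.*

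*Proof.* Let $\Phi_s$ be the flow of $X$, and fix $\delta,T>0$. For $|s|\le T$ and large $j$, the flow maps $B(x_j,\delta)$ into $B(x_j,\delta+2T)$, with Jacobian bounded above and below. By Bishop–Gromov, the mean over $B(x_j,\delta)$ of $\int_{-T}^TW\circ\Phi_s\,ds$ tends to zero.

A diagonal argument gives integral curves $\gamma_j$ of $X$ such that
$$d(\gamma_j(0),x_j)\to0,\qquad\int_{-T}^TW(\gamma_j(s))\,ds\to0\quad\text{for every }T .$$
By (1), $r(\gamma_j(s))\to r_*e^s$ locally uniformly.

By (2) and (3), the functions $H_j[f]\circ\gamma_j$ and $F_j[f]\circ\gamma_j$ are locally equi-Lipschitz. Pass to a subsequence along which the probability measures $H_j$ and $F_j$ at $\gamma_j(s)$ converge for every $s$. Call the limits $\mu_r$ and $\nu_r$, where $r=r_*e^s$. Integrating (4) and (5) along $\gamma_j$ and passing to the limit gives
$$r\partial_r\nu_r(f)=\tfrac{r^2}n\mu_r(\Delta_0f),\qquad r\partial_r\mu_r(f)=n(\mu_r(f)-\nu_r(f)).$$

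Let $-\Delta_0f=\lambda f$. Then $v(r)=\mu_r(f)$ is a bounded solution of
$$v''-\tfrac{n-1}rv'=\lambda v\quad\text{on }(0,\infty).$$
One solution is $\psi_{n/2}(\sqrt\lambda r)$. A second is $r^{n/2}I_{n/2}(\sqrt\lambda r)$, or $r^n$ if $\lambda=0$, and it is unbounded. Hence, for some constant $c_f$,
$$\mu_r(f)=c_f\psi_{n/2}(\sqrt\lambda r),\qquad\nu_r(f)=c_f\psi_{n/2+1}(\sqrt\lambda r).$$

Eigenfunctions span a dense subspace of $C(\Sigma)$. So $\nu_r$ converges as $r\to0$ to a probability measure $\nu_0$ with $\nu_0(f)=c_f$. By (6), every smooth function has zero variance under $\nu_0$. Thus $\nu_0=\delta_y$ for some $y$, and $c_f=f(y)$.

It follows that $\gamma_j(s)$ converges to $(y,r_*e^s)$. By (2) and (3), $x_j$ converges to $(y,r_*)$. ∎

**Lemma 3.** *If a null sequence converges to $(y,r_*)$, then $\operatorname{Ric}_{h_0}\ge0$ at $y$.*

*Proof.* Suppose $\operatorname{Ric}_{h_0}(\xi,\xi)<0$ for some $\xi\in T_y\Sigma$.

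*Step 1: the model violates (3).* Choose $f$ such that, at $y$,
$$f=0,\quad\nabla f=\xi,\quad\nabla^2f=0,\quad\nabla\Delta_0f=0 .$$
A linear function plus a cubic correction in normal coordinates will do. Let $q=|df|_{h_0}^2-\frac2nf\Delta_0f$. By Bochner's formula, $\Delta_0q(y)=2\operatorname{Ric}(\xi,\xi)$.

On $M_j$, and for $j=0$ on the model, define
$$B_j=r^2\big(H_j[q]+\tfrac2nF_j[f]H_j[\Delta_0f]\big).$$
Let $D=|\nabla F_0[f]|_{g_0}^2-B_0$. By (8),
$$D(y,r)\ge-\frac{r^4}{n-2}\operatorname{Ric}(\xi,\xi)+o(r^4).$$
By Lemma 2 we may replace the sequence by one for which $r_*$ is so small that $D(y,r_*)=2\eta>0$.

*Step 2: localization.* Let $0<\varrho\le1$, and let $(y',r')$ be any subsequential limit of points of $B(x_j,\varrho)$. Then $|\log(r'/r_*)|\le\varrho$. By (2), for all smooth $k$,
$$|H_0[k](y',r')-H_0[k](y,r_*)|\le A\varrho\|k\|_\infty .$$
Since $\Sigma$ is compact and eigenfunctions separate points, these conditions force $(y',r')\to(y,r_*)$ as $\varrho\to0$. Fix $\varrho$ so that $D\ge\eta$ at all such limits, and put $\mathcal B_j=B(x_j,\varrho)$.

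*Step 3: a small function with negative Laplacian.* Let $0<\delta<\eta$ and $K=\Sigma\times[r_*/3,3r_*]$. The expansion of $F_0[f]^2$ in eigenfunctions $f_i$ of $\Delta_0$ converges in $C^2(K)$. Since $\psi_{n/2+1}>0$, there are finitely many smooth functions $a_i(r)$ such that
$$E_j=F_j[f]^2-\sum_ia_i(r)F_j[f_i]$$
satisfies $|E_0|+|L_0E_0|<\delta$ on $K$.

By (1),
$$L\big(a(r)F[k]\big)=\big((r^2-r^4P)a''-(n+1)ra'\big)F[k]+2ra'XF[k].$$
Also $L(F[f]^2)=2|\nabla F[f]|^2$. So (3) and (4) give $LE_j\le Q_j+e_j$ on $\mathcal B_j$, where the mean of $|e_j|$ tends to zero and
$$Q_j=2B_j-\sum_i\Big((r^2a_i''-(n+1)ra_i')F_j[f_i]+\tfrac2nr^3a_i'H_j[\Delta_0f_i]\Big).$$
In the model, (7) gives $Q_0=-2D+L_0E_0$.

Both $E_j$ and $Q_j$ are fixed continuous functions of $r$ and of finitely many $H_j[k]$ and $F_j[k]$. Every sequence of points of $\mathcal B_j$ has a convergent subsequence by Lemma 2. At its limit, $|E_0|<\delta$ and $Q_0<-\eta$. Hence, for large $j$,
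$$|E_j|\le\delta,\qquad LE_j\le-\eta+e_j\qquad\text{on }\mathcal B_j .$$

*Step 4: integration.* Let $\zeta=(1-d(x_j,\cdot)/\varrho)_+$. Integrating by parts with respect to $u^2dv_{g_j}$,
$$\int\zeta^2(2\delta-E_j)LE_j=\int\Big(\zeta^2|\nabla E_j|^2-2\zeta(2\delta-E_j)\langle\nabla\zeta,\nabla E_j\rangle\Big)\ge-9\delta^2\int|\nabla\zeta|^2 .$$
Since $\delta\le2\delta-E_j\le3\delta$, we obtain
$$\eta\int\zeta^2\le9\delta\int|\nabla\zeta|^2+3\int_{\mathcal B_j}|e_j| .$$
By Bishop–Gromov and the bounds on $u$, letting $j\to\infty$ gives $\eta\le C(n)\delta/\varrho^2$. But $\varrho$ was fixed before $\delta$, and $\delta$ is arbitrary. This is a contradiction. ∎

### 3.3 A uniform lower bound for $W$

**Proposition 4.** *There are $c>0$ and a $C^2$ neighbourhood $\mathcal U$ of $h_0$ such that $W\ge c$ on $\{u\le1\}$, for every filling of every $h\in\mathcal U$.*

*Proof.* The set $\{u\le1\}$ is compact, possibly empty, and $W$ is superharmonic. So if the statement fails, there are $h_j\to h_0$, fillings $M_j$, and points $x_j$ with $r(x_j)=1$ and $W(x_j)\to0$.

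Let $U\subset\Sigma$ be the open set where $\operatorname{Ric}_{h_0}$ has a negative eigenvalue. It is nonempty, because this tensor is trace-free and not identically zero. Choose a smooth $\chi\not\equiv0$ supported in $U$ with $0\le\chi\le1$.

The heat kernel of $\Sigma$ is positive, so $3m:=\min_\Sigma H_0[\chi](\cdot,1)>0$. By (8), we can choose $r_1<1$ with $H_0[\chi](\cdot,r_1)<m$ outside $U$.

We claim that there is $c_1>0$ such that, for large $j$,
$$W\ge c_1\quad\text{on }\{r=r_1,\ H_j[\chi]\ge m\}.$$
Otherwise Lemma 2 gives a null sequence converging to some $(y,r_1)$ with $H_0[\chi](y,r_1)\ge m$. Then $y\in U$, contrary to Lemma 3.

Hence $W\ge c_1(H_j[\chi]-m)$ on $\{r=r_1\}$. By the minimum principle this holds throughout the compact set $\{r\ge r_1\}$. Lemma 2, applied to $x_j$, gives $\liminf H_j[\chi](x_j)\ge3m$. Therefore $\liminf W(x_j)\ge2c_1m>0$, a contradiction. ∎

### 3.4 The supersolution

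Let $a=\min(1/4,\sqrt{c/2})$ and $\varepsilon^2=\min(c/2,\,a/(4n^2))$. Shrink $\mathcal U$ so that $|s_h|\le\varepsilon^2$ for $h\in\mathcal U$. Then on every filling, $P\ge-\varepsilon^2$ everywhere and $P\ge c/2$ on $\{u\le1\}$.

Put $t=\log u$ and $\kappa=P/u^2$. Then $|\nabla t|^2=1-\kappa$ and $\Delta t=n+\kappa$. Define
$$\varphi=u^{-n/2}\Big(\frac{u^2}{1+u^2}\Big)^{a/2},\qquad\beta=-\frac{d\log\varphi}{dt}=\frac n2-\frac a{1+u^2}.$$
With $\beta'=d\beta/dt=2au^2/(1+u^2)^2$, we compute
$$\frac{\Delta\varphi}\varphi+\frac{n^2}4=\frac{a^2-2au^2}{(1+u^2)^2}-\kappa(\beta^2+\beta-\beta'),\qquad1\le\beta^2+\beta-\beta'\le n^2 .$$
For $u\le1$ the right side is at most $a^2-c/2\le0$. For $u\ge1$ it is at most $(-a/4+n^2\varepsilon^2)/u^2\le0$.

So $-\Delta\varphi\ge\frac{n^2}4\varphi$ with $\varphi>0$. This implies $\lambda_0\ge n^2/4$ and proves Theorem A. ∎

## 4. Proof of Theorem B

Let $\omega=|S^n|$, so that $\theta\omega=(Y/(n(n-1)))^{n/2}$, where $Y=Y[h]$. The idea of testing the Yamabe functional with a distance function comes from [DJ, LQS]. The following version applies to general compact sets and needs no analysis of the cut locus.

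**Lemma 5.** *Let $E\subset M$ be compact and nonempty, let $d=\operatorname{dist}(\cdot,E)$, and let $a>0$. Suppose $\Delta d\le n\coth(d+a)$ on $M\setminus E$ in the sense of distributions. Then*
$$\lim_{D\to\infty}\frac{|\{d\le D\}|}{\int_0^D\sinh^n(s+a)\,ds}\ge\theta\omega .$$

*Proof.* Let $e^{-t}$ be the geodesic defining function for $h$, and put $J=R_h/(2(n-1))$. By [L, Lemma 5.1 and the proof of Lemma 5.2], near infinity
$$g=dt^2+e^{2t}h_t,\qquad h_t\to h\text{ uniformly},\qquad\Delta t=n+(J+o(1))e^{-2t}.$$

Put $\phi=t-(d+a-\log2)$. This function is bounded and Lipschitz. Since $|\nabla t|=|\nabla d|=1$, we have $\partial_t\phi=\frac12|\nabla\phi|^2$ almost everywhere. So $\phi(\cdot,t)$ increases to a bounded function $w$ on $\Sigma$. The hypothesis gives
$$\Delta\phi\ge e^{-2t}K,\qquad K=J-\tfrac n2e^{2\phi}-o(1).$$

Test this against $e^{m\phi}\eta(t)e^{(2-n)t}$, where $\eta\ge0$ is Lipschitz with compact support. With $d\mu=dt\,dv_{h_t}$, we get
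$$\int e^{m\phi}\Big[\Big(\big(m-\tfrac{n-2}2\big)\eta+\tfrac12\eta'\Big)e^{2t}|\nabla\phi|^2+\eta K\Big]d\mu\le0. \tag{9}$$
Let $\eta_{T,\delta}$ equal $(t-T+1)_+$ for $t\le T$ and $e^{-\delta(t-T)}$ for $t\ge T$. Then $\eta_{T,\delta}'\ge-\delta\eta_{T,\delta}$.

First take $m=n$ and $\eta=\eta_{T,3}$. This is admissible by truncation, since $|\nabla\phi|\le2$. The coefficient of $e^{2t}|\nabla\phi|^2$ in (9) is then at least $\eta$. Hence, uniformly in large $T$,
$$\int_{T\le t\le T+1}e^{2t}|\nabla\phi|^2\,d\mu\le C. \tag{10}$$

By (10), $\eta=\eta_{T,\delta}$ is admissible for every $\delta\in(0,1)$. Taking $m=n-2$ in (9) and using (10) gives
$$\int\eta\,e^{(n-2)\phi}\Big[\tfrac{n-2}2e^{2t}|\nabla\phi|^2+K\Big]d\mu\le C\delta\int\eta\,dt. \tag{11}$$
On each slice, $e^{2t}|\nabla\phi|^2\ge(1-o(1))|d_\Sigma\phi|_h^2$. The definition of $Y$, applied to $e^{(n-2)\phi/2}$, gives
$$\int_\Sigma e^{(n-2)\phi}\Big[\tfrac{n-2}2|d_\Sigma\phi|_h^2+J\Big]dv_h\ge\frac Y{2(n-1)}\Big(\int_\Sigma e^{n\phi}dv_h\Big)^{\frac{n-2}n}.$$
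Divide (11) by $\int\eta\,dt$. Let $T\to\infty$ and then $\delta\to0$. With $V=\int_\Sigma e^{nw}dv_h>0$, we find
$$\frac Y{2(n-1)}V^{\frac{n-2}n}\le\frac n2V,\qquad\text{that is,}\qquad V\ge\theta\omega .$$

Finally, dominated convergence gives $|\{d\le D\}|\sim Ve^{n(D+a)}/(n2^n)$. So the limit in the statement equals $V$. ∎

**The isoperimetric inequality.** We combine Lemma 5 with Gromov's method [G]. Define $I$ by $I(\theta|B_a|)=\theta\omega\sinh^na$. Then $I'=n\coth a$, so $I$ is increasing and concave, with $I(0)=0$.

Suppose $|\partial\Omega|-I(|\Omega|)=-\delta<0$, and put $v_0=I^{-1}(\delta)$. Let $M_T$ be the compact region bounded by $\{t=T\}$. Take $T$ so large that $\Omega\subset M_{T-1}$ and $\Delta t>0$ outside $M_T$. Choose a smooth $k\ge0$ that vanishes on $\Omega$ and exceeds $I(v_0)/v_0$ outside $M_T$.

The functional
$$\mathcal F(E)=\operatorname{Per}(E)-I(|E|)+\int_Ek$$
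has a minimizer $E$ among sets of finite perimeter contained in $M_{T+1}$. Here the perimeter is measured in $M$. Since $\mathcal F(E)\le-\delta$, we have $|E|\ge v_0$.

For almost every $T'\in(T,T+1)$, the set $E'=E\cap M_{T'}$ satisfies $\operatorname{Per}(E')\le\operatorname{Per}(E)$. This follows from the divergence theorem for $\nabla t$ on $E\setminus E'$. By concavity,
$$I(|E|)-I(|E'|)\le\frac{I(v_0)}{v_0}|E\setminus E'| .$$
Minimality and the choice of $k$ now force $|E\setminus E'|=0$. So $E$ stays away from the constraint, and it is an almost minimizer of perimeter.

Take the closed representative of $E$, and define $a$ by $|E|=\theta|B_a|$. By the regularity theory for almost minimizers [Mag], the reduced boundary of $E$ is smooth, with mean curvature
$$I'(|E|)-k\le n\coth a .$$
A point of $E$ nearest to an exterior point is regular, because its minimizing tangent cone lies in a half-space.

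The Laplacian and volume comparison theorems [HK] therefore apply outside $E$. They give $\Delta d\le n\coth(d+a)$ and
$$|\{0<d\le D\}|\le\operatorname{Per}(E)\int_0^D\frac{\sinh^n(s+a)}{\sinh^na}\,ds .$$
By Lemma 5, $\operatorname{Per}(E)\ge\theta\omega\sinh^na=I(|E|)$. This contradicts $\mathcal F(E)<0$.

**The spectral inequalities.** For $f\in C_c^\infty(M)$, let $f^*$ be the radial nonincreasing function on $\mathbb H^{n+1}$ with $\theta|\{f^*>s\}|=|\{|f|>s\}|$. The isoperimetric inequality and the standard coarea argument [BM] give
$$\int_M|f|^p=\theta\int_{\mathbb H^{n+1}}(f^*)^p,\qquad\int_M|\nabla f|^2\ge\theta\int_{\mathbb H^{n+1}}|\nabla f^*|^2 .$$
This proves $\lambda_1(\Omega)\ge\lambda_1(B_a)$ and the Sobolev inequality.

Conjugation by $\sinh^{n/2}s$ turns the radial part of $-\Delta$ on $\mathbb H^{n+1}$ into
$$-\partial_s^2+\frac{n^2}4+\frac{n(n-2)}{4\sinh^2s}.$$
Hence $\lambda_1(B_a)\ge n^2/4+\pi^2/a^2$. ∎

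## 5. Proof of Theorem C

We use a helical ansatz, which was studied for $n=4$ in the physics literature [DGP]. We close it up along a long circle, as in Anderson's Dehn filling [A]. In this section $n\ge4$, and $C$ denotes constants depending only on $n$.

### 5.1 The metrics

Let $\sigma_1=\cos z\,dy_1+\sin z\,dy_2$ and $\sigma_2=-\sin z\,dy_1+\cos z\,dy_2$. For $\tau\ge0$ and $x\in\mathbb R^{n-4}$, consider
$$g=\frac{d\tau^2}N+a^2d\vartheta^2+c^2dz^2+b^2\big(e^{2q}\sigma_1^2+e^{-2q}\sigma_2^2+|dx|^2\big),\qquad a=\frac{\sqrt N}{c\,b^{n-2}} .$$
Its volume density in these coordinates is $1$. Given $m\in(0,\frac12]$ and $q_0\ge0$, define the functions of $\tau$ by
$$\begin{gathered}S'=\frac{2\sinh^22q}{c^2},\qquad T'=\frac{\sinh4q}{c^2},\qquad N'=n^2(2\tau+m)-2S,\\ \frac{b'}b=\frac{n\tau}N,\qquad\frac{c'}c=\frac{n\tau-S}N,\qquad q'=\frac TN,\end{gathered} \tag{12}$$
with $S=T=N=0$, $b=c=m^{1/n}$ and $q=q_0$ at $\tau=0$.

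The quotients $S/\tau$, $T/\tau$ and $N/\tau$ are averages determined by $(c,q)$, and $N/\tau\to n^2m>0$. So Picard iteration for $(c,q)$ on a small complex disc gives a unique analytic solution, depending continuously on $(m,q_0)$. As long as $N,c>0$, the functions $S,T,q$ are nonnegative and nondecreasing.

Equations (12) give $Na'/a=n\tau+n^2m/2$. As a function of arclength from $\tau=0$, the function $a$ is odd with derivative $n^2m^{1/n}/2$, while $b,c,q$ are even. So $g$ is smooth across $\tau=0$ when $\vartheta$ has period $\beta=4\pi/(n^2m^{1/n})$.

We check that $g$ is Einstein. Its Ricci tensor is diagonal, by the reflections in $\vartheta$ and the $x_i$ and the symmetries $y\mapsto-y$ and $(z,y_2)\mapsto(-z,-y_2)$. By Milnor's formulas [Mi], the nonzero Ricci eigenvalues $r_i$ of a slice are $\pm c^{-2}\sinh4q$ along $\sigma_1,\sigma_2$, and $-2c^{-2}\sinh^22q$ along $dz$.

For each scale factor $A_i$, the corresponding Ricci eigenvalue of $g$ is $r_i-(NA_i'/A_i)'$. By (12) this equals $-n$. Thus $\operatorname{Ric}+ng=E\,d\tau^2/N$ for some function $E(\tau)$. The Bianchi identity makes $EN$ constant, and smoothness at $\tau=0$ forces $E=0$.

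### 5.2 Global solutions

Put $s=\tau+m$ and $w=\min(s^{2/n},s^{-2/n})$. Let $\delta>0$ be small, depending only on $n$. Suppose that on $[0,\tau_1)$
$$q\le\delta\min(1,s^{2/n}). \tag{13}$$
Then, uniformly in $m$, we have on this interval
$$0\le S\le C\delta^2\tau w,\qquad0\le n^2\tau s-N\le C\delta^2\tau^2w,\qquad b,c=s^{1/n}(1+O(\delta^2)). \tag{14}$$
Indeed, as long as $c\ge s^{1/n}/2$ we have $S'\le C\delta^2w$, which gives the first two bounds. Then $b'/b$ and $c'/c$ both equal $(1+O(\delta^2w))/(ns)$. Since $\int_0^\infty w\,ds/s=n$, this gives the third bound and closes the bootstrap. In particular, the solution continues as long as (13) holds.

If $\tau_1>1$, we also have
$$q\le C_1\,q(1)\min(1,s^{2/n}),\qquad C_1=C_1(n). \tag{15}$$
There are three cases.

* Suppose $s\le\frac12$. On $[\tau+s/2,\tau+s]$ we have $T\ge q(\tau)s^{1-2/n}/C$ and $N\le Cs^2$. Hence $q(1)\ge q(\tau+s)\ge q(\tau)s^{-2/n}/C$.
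* If $s\ge\frac12$ and $\tau\le1$, use the monotonicity of $q$.
* If $\tau\ge1$, then $T\le Cq\,s^{1-2/n}$. So $q'\le C\tau^{-1-2/n}q$, and this coefficient is integrable.

Consider the set of $q_0$ for which the solution is global and satisfies (13). It contains $0$, it is bounded, and by (14) it is closed. If a member has $C_1q(1)<\delta$, then all nearby parameters $(m,q_0)$ also satisfy (13) globally. This follows from continuous dependence on $[0,2]$ and from (15) afterwards. We conclude:

**(a)** For every $m\in(0,\frac12]$, the largest such $q_0$ gives a global solution with (13) and $q(1)\ge\delta/C_1$.

**(b)** For $m$ in a compact subset of $(0,\frac12]$, all sufficiently small $q_0$ give global solutions with (13).

### 5.3 The conformal infinity

Put $\rho=\tau^{-1/n}$ and $U=(S/\tau,T/\tau,N/\tau^2,\rho b,\rho c,q)$. The preceding estimates give $U=U_0+O(\rho^2)$ uniformly, so $U_0$ depends continuously on the parameters. Substituting this into (12) and integrating once more gives, because $n\ge4$,
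$$U=U_0+U_1\rho^2+O(\rho^4|\log\rho|).$$
Equations (12) express $\rho\partial_\rho U$ as a smooth function of $(\rho,U)$. So the same remainder bound holds after applying any power of $\rho\partial_\rho$. Hence $\rho^2g$ is $C^{3,\alpha}$ up to $\rho=0$.

Write $a_\infty,c_\infty,q_\infty$ for the limits of $\rho a,\rho c,q$, and put
$$\ell=\frac{a_\infty\beta}{c_\infty}=\frac{4\pi}{n\,m^{1/n}}\,(1+O(\delta^2)). \tag{16}$$

Take $z$ modulo $2\pi$ and $y$ modulo any lattice. Take $(\vartheta,x)$ modulo any lattice of $\mathbb R^{n-3}$ in which $(\beta,0)$ is primitive. The result is a smooth filling. After rescaling the coordinates, its conformal infinity is represented by
$$h=h_{\rm flat}+dz^2+e^{2q_\infty}\sigma_1^2+e^{-2q_\infty}\sigma_2^2\quad\text{on }T^{n-3}\times T^3. \tag{17}$$
Here the $y$-lattice is arbitrary, and $h_{\rm flat}$ can be any flat torus whose lattice has a primitive vector of length $\ell$.

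The scalar curvature of $h$ is the constant $-2\sinh^22q_\infty$. Therefore
$$Y[h]=-2\sinh^2(2q_\infty)\operatorname{Vol}(h)^{2/n}.$$

### 5.4 The spectrum

Let $\varphi(\tau)$ be smooth and vanish for large $\tau$. Write $\varphi=\tau^{-1/2}\chi(v)$ with $v=\log\tau$. Then
$$\int_0^\infty\Big(N\varphi'^2-\frac{n^2}4\varphi^2\Big)d\tau=n^2\int_{\mathbb R}\Big(\chi'^2+k\,(\chi'-\tfrac12\chi)^2\Big)dv, \tag{18}$$
where
$$k=\frac N{n^2\tau^2}-1=\frac m\tau-\frac2{n^2\tau^2}\int_0^\tau S .$$

**Fillings with an eigenvalue.** Fix $\delta$ and use the solutions in (a). Then $k\le m/\tau$ everywhere. Since $q\ge\delta/C_1$ on $[1,3]$, we also have $k\le m/\tau-\delta^2/C$ for $2\le\tau\le3$, uniformly in $m$.

Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[\log2,\log3]$, with $\int\chi'^2$ sufficiently small compared with $\delta^2$. Then choose $m\le\delta$ sufficiently small, depending on $\chi$. The expression (18) is negative, so $\lambda_0<n^2/4$ for every choice of lattices.

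Since $q_\infty>0$, shrinking the $y$-lattice gives $Y\to0^-$. This proves part 1.

Now let $n\ge5$. Denote by $h(\kappa,q)$ the metric (17) with $q_\infty=q$, with $y\in\mathbb R^2/\mathbb Z^2$, and with flat factor $\mathbb R^{n-3}/\kappa\mathbb Z^{n-3}$. A solution fills $[h(\kappa,q_\infty)]$ whenever $\ell=\kappa|e|$ for some primitive $e\in\mathbb Z^{n-3}$.

Take the solutions just constructed, with $\delta_j\to0$. Then $\ell_j\to\infty$ and $q_j:=q_{\infty,j}\to0$. Set
$$e_j=(\lfloor\ell_j\rfloor,1,0,\dots,0),\qquad\kappa_j=\ell_j/|e_j|\to1 .$$
The metrics $h_j=h(\kappa_j,q_j)$ converge smoothly to the flat metric $h(1,0)$. Each has a filling with $\lambda_0<n^2/4$.

**Fillings of the same classes without eigenvalues.** Fix a primitive vector $e_*$ so long that $m_*=(4\pi/(n|e_*|))^n<\frac14$. Fix a small $\delta_*$. By (b), there is $\eta>0$ such that (13) holds with $\delta_*$ on the rectangle
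$$(m,q_0)\in[m_*/2,\,2m_*]\times[0,\eta].$$

On the two sides where $m$ is constant, (16) gives $\ell=2^{\pm1/n}|e_*|(1+O(\delta_*^2))$. On the other two sides, $q_\infty=0$ and $q_\infty\ge\eta$ respectively. By the Poincaré–Miranda theorem, for large $j$ some point of the rectangle has $(\ell,q_\infty)=(\kappa_j|e_*|,q_j)$. This gives a second filling of $[h_j]$.

If $\delta_*$ is small in terms of $m_*$, then (14) gives
$$k\ge m_*/4\quad(v\le0),\qquad k\ge-C\delta_*^2e^{-2v/n}\quad(v\ge0).$$
The integral on the right of (18) is therefore at least
$$\int_{\mathbb R}\chi'^2+\frac{m_*}4\int_{-1}^0(\chi'-\tfrac12\chi)^2-C\delta_*^2\int_0^\infty e^{-2v/n}(\chi'^2+\chi^2).$$
The first two terms dominate a positive multiple, depending on $m_*$, of $\chi(0)^2+\int\chi'^2$. Also $\chi(v)^2\le2\chi(0)^2+2v\int\chi'^2$ for $v\ge0$. So (18) is nonnegative, provided $\delta_*$ was fixed small enough.

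Apply this along each radial ray to an arbitrary $\varphi\in C_c^\infty(M)$, using $|\nabla\varphi|^2\ge N(\partial_\tau\varphi)^2$. The second filling has $\lambda_0=n^2/4$. This proves part 2. ∎
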